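\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uM}{\underline{\mathcal{M}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Finite Accessibility of Weak Equivalences\\ by Induction on Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnea and Schlank gave criteria under which the weak equivalences of an $\omega$-combinatorial model category form a finitely accessible category, the main example being simplicial sets. Their proof constructs model structures on ind-categories. A proof for simplicial sets by Raptis and Rosick\'y uses the fat small object argument. We give a short proof that needs neither tool. Its main step shows, with two factorizations and two pushouts, that the filtered colimits of weak equivalences between finitely presentable objects are closed under composition. The ordinary small object argument then applies. We recover all the criteria of Barnea and Schlank with their full conclusions, and remove their hypotheses on finite limits and right proper maps.
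\end{abstract}

\tableofcontents

\section{Introduction}

In a locally finitely presentable category, every morphism is a filtered colimit of morphisms between finitely presentable objects. If the category carries a model structure and the morphism is a weak equivalence, one may ask whether the terms of the colimit can be chosen to be weak equivalences too. The natural setting for this question is the following.

\begin{define}
A model category is \emph{$\omega$-combinatorial} if it is locally finitely presentable and has sets of generating cofibrations and generating acyclic cofibrations whose domains and codomains are finitely presentable.
\end{define}

Throughout, $\uM$ is an $\omega$-combinatorial model category and $\cM$ is its full subcategory of finitely presentable objects. We write $\cW$ and $\cC$ for the weak equivalences and the cofibrations that lie in $\cM$, and $\uM^\to$ for the category of morphisms of $\uM$.

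Barnea and Schlank \cite{BS} answer the question under several sets of hypotheses. They use the construction of model structures on pro-categories from \cite{BS1}, weakened so as to produce an ``almost model structure'' on $\Ind(\cM)$, and then compare that structure with the given one. The part of the two out of three property that they need comes from a reindexing argument of Isaksen \cite{Isa}, which requires pullbacks and right proper maps. Raptis and Rosick\'y \cite{RR} obtain a different criterion, which also covers simplicial sets, from the fat small object argument of \cite{MRV}.

We give a direct proof. To state the result, we need one term from \cite{BS}.

\begin{define}
A map $A\to B$ in $\cM$ is \emph{left proper} if $B\to B\sqcup_A A'$ lies in $\cW$ whenever $A\to A'$ does.
\end{define}

\begin{thm}\label{t:main}
Assume that:
\begin{itemize}
\item[\textup{(F)}] Each map in $\cM$ factors in $\cM$ as a cofibration followed by a weak equivalence.
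\item[\textup{(P)}] Each cofibration in $\cM$ is left proper.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item A map in $\uM$ is a weak equivalence if and only if it is a filtered colimit, in $\uM^\to$, of maps in $\cW$.
\item The weak equivalences span a finitely accessible full subcategory of $\uM^\to$.
\item The triple $(\cM,\cW,\cC)$ is an ind-admissible weak cofibration category, and the model structure it induces on $\Ind(\cM)\simeq\uM$ is the given one.
\end{enumerate}
\end{thm}

The terms in part 3 are recalled in Section \ref{s:prelim}. Parts 2 and 3 together are the conclusion of each of the four results \cite[Proposition 4.3 and Theorems 4.4--4.6]{BS}, and we show that the hypotheses of each imply (F) and (P). In particular, the main criterion \cite[Theorem 4.4]{BS} takes the following form (see Corollary \ref{c:cyl}).

\begin{thm}\label{t:cyl0}
If every object of $\cM$ is cofibrant and has a cylinder object in $\cM$, then the conclusions of Theorem \ref{t:main} hold. This applies to the standard model structure on simplicial sets.
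\end{thm}

The original statement also asks that $\uM$ be left proper, that $\cM$ have finite limits, and that the projections of mapping cylinders be right proper.

The idea of the proof is simple. The filtered colimits of maps in $\cW$ form a class that is closed under filtered colimits. It contains the acyclic fibrations and the pushouts of generating acyclic cofibrations. Once it is known to be closed under composition, it is closed under transfinite composition as well, and so contains every weak equivalence.

Several ingredients are borrowed. The test by factorization of squares (Lemma \ref{l:test}) is standard, and is used for the same purpose in \cite{RR}. The lifting in Lemma \ref{l:basic} and the last pushout in Proposition \ref{p:compose} also have counterparts there. Closure under composition is central to \cite{Isa} and \cite{BS}. What we add is a proof of that closure from (F) and (P) alone, by the usual Reedy factorization of a square, and the observation that the theorem then follows by induction on cells.

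\subsection{Organization of the paper}

Section \ref{s:prelim} lists the standard facts that we use. Section \ref{s:approx} proves the closure properties. Section \ref{s:criteria} deduces Theorem \ref{t:main} and then the criteria of \cite{BS}, from the most general to the most special. The appendix compares the argument with that of \cite{RR}. No result of \cite{BS} or \cite{BS1} is used in any proof.

\section{Preliminaries: ind-categories and model categories}\label{s:prelim}

\subsection{Ind-categories}

We use the following basic facts about locally finitely presentable categories \cite[Chapter 1]{AR}. The category $\cM$ is essentially small and closed under finite colimits in $\uM$. Every object of $\uM$ is a directed colimit of objects of $\cM$, and taking colimits is an equivalence $\Ind(\cM)\simeq\uM$. The category $\uM^\to$ is again locally finitely presentable, and its finitely presentable objects are those of $\cM^\to$. Thus every $f\in\uM^\to$ is the colimit of its canonical diagram, indexed by the essentially small filtered category $\cM^\to/f$.

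A category is \emph{finitely accessible} if it has filtered colimits and each of its objects is a filtered colimit of objects from a fixed set of finitely presentable ones.

The next definition collects the terminology of \cite{BS} that appears in Theorem \ref{t:main}.

\begin{define}\label{d:ind}
A \emph{weak cofibration category} is a finitely cocomplete category $\cM$ with subcategories $\cW$ and $\cC$, both containing the isomorphisms, such that $\cW$ satisfies two out of three, $\cC$ and $\cC\cap\cW$ are stable under pushout, and (F) holds.

Let $Lw^{\cong}(\cW)$ be the class of maps in $\Ind(\cM)$ isomorphic to a natural transformation of filtered diagrams with all components in $\cW$. The weak cofibration category is \emph{ind-admissible} if this class satisfies two out of three. The \emph{induced model structure} on $\Ind(\cM)$ has $Lw^{\cong}(\cW)$ as its weak equivalences, and its fibrations are the maps with the right lifting property against $\cC\cap\cW$.
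\end{define}

We do not assume that the induced model structure exists. In our situation its existence will be part of the conclusion.

\subsection{Model categories}

Fix a set $J\subseteq\cC\cap\cW$ of generating acyclic cofibrations. The proof of Theorem \ref{t:main} uses two textbook results.

\begin{enumerate}
\item \emph{The small object argument} \cite[Theorem 2.1.14]{Hov}. Every map in $\uM$ factors as a transfinite composition of pushouts of maps in $J$, followed by a fibration.
\item \emph{The projective model structure} \cite[Theorem 11.6.1]{Hir}. For a small category $T$, the category $\uM^T$ has a model structure with levelwise weak equivalences and levelwise fibrations.
\end{enumerate}

The second serves only for the following well-known lemma \cite[Proposition 7.3]{Dug}. We recall the proof from \cite[Proposition 4.1]{RR}.

\begin{lem}\label{l:colim}
The weak equivalences are closed under filtered colimits in $\uM^\to$.
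\end{lem}

\begin{proof}
Let $T$ be small and filtered. Factor a levelwise weak equivalence in $\uM^T$ as a projective acyclic cofibration $j$ followed by a levelwise acyclic fibration $p$. The constant diagram functor is right Quillen, so $\colim j$ is an acyclic cofibration. A generating cofibration is finitely presentable in $\uM^\to$, so any lifting problem from it to $\colim p$ factors through some $p_t$, where it has a solution. Hence $\colim p$ is an acyclic fibration.
\end{proof}

\section{Approximable morphisms}\label{s:approx}

\subsection{A test for filtered colimits of weak equivalences}

\begin{define}
A map $f$ in $\uM$ is \emph{approximable} if every morphism $u\to f$ in $\uM^\to$ with $u\in\cM^\to$ factors as $u\to w\to f$ with $w\in\cW$.
\end{define}

\begin{lem}\label{l:test}
Approximable maps are closed under filtered colimits in $\uM^\to$. A map is approximable if and only if it is a filtered colimit of maps in $\cW$.
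\end{lem}

\begin{proof}
A morphism from $u\in\cM^\to$ to a filtered colimit factors through one of its terms. This proves the first claim. Since maps in $\cW$ are approximable, it also proves the ``if'' part of the second.

Let $f$ be approximable. Let $S$ be the full subcategory of the filtered category $T=\cM^\to/f$ on the objects $w\to f$ with $w\in\cW$. Every object of $T$ maps to an object of $S$, so every finite diagram in $T$ has a cocone with vertex in $S$. Hence $S$ is filtered, and $t/S$ is nonempty and connected for each $t\in T$. Thus $S$ is cofinal in $T$, and $f$ is the colimit over $S$.
\end{proof}

\begin{lem}\label{l:basic}
Assume \textup{(F)}. Acyclic fibrations and pushouts of maps in $J$ are approximable.
\end{lem}

\begin{proof}
Let $p:X\to Y$ be an acyclic fibration, and let $(a,b):u\to p$ be given, with $u:A\to B$ in $\cM$. Write $u=qi$ with $i:A\to A'$ in $\cC$ and $q:A'\to B$ in $\cW$. Choose a lift $l:A'\to X$ with $li=a$ and $pl=bq$. Then $(a,b)$ factors as
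$$u\xrightarrow{(i,\mathrm{id})}q\xrightarrow{(l,b)}p.$$

Next let $K\to L$ be in $J$, and let $K\to X$ be any map. Write $X$ as a directed colimit of objects $X_t\in\cM$. The map $K\to X$ factors through some $X_{t_0}$. Then $X\to X\sqcup_K L$ is the colimit, over $t\geq t_0$, of the maps $X_t\to X_t\sqcup_K L$. These are acyclic cofibrations in $\cM$, so Lemma \ref{l:test} applies.
\end{proof}

\subsection{Closure under composition}

\begin{prop}\label{p:compose}
Assume \textup{(F)} and \textup{(P)}. If $f:X\to Y$ and $g:Y\to Z$ are approximable, then so is $gf$.
\end{prop}

\begin{proof}
Let $(a,b):u\to gf$ be given, with $u:A\to B$ in $\cM$.

\emph{Step 1: approximate $g$, then $f$.} Factor $(fa,b):u\to g$ through a map $w:A_1\to B_1$ in $\cW$. This gives maps $s:A\to A_1$ and $y:A_1\to Y$ with $ys=fa$. Factor $(a,y):s\to f$ through a map $v:C\to D$ in $\cW$. We obtain a commutative diagram
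$$\xymatrix{
A\ar@{=}[r]\ar[dd]_u & A\ar[r]\ar[d]_s & C\ar[r]\ar[d]^v & X\ar[d]^f\\
 & A_1\ar[r]\ar[d]_w & D\ar[r] & Y\ar[d]^g\\
B\ar[r] & B_1\ar[rr] & & Z
}$$
whose top and bottom rows compose to $a$ and $b$.

\emph{Step 2: make $A_1\to D$ a cofibration.} Use (F) to factor first $A\to C$, and then the induced map $A_1\sqcup_A C'\to D$, as a cofibration followed by a weak equivalence in $\cM$:
$$A\rightarrowtail C'\xrightarrow{\sim}C,\qquad
A_1\sqcup_A C'\rightarrowtail D'\xrightarrow{\sim}D.$$
Let $v':C'\to D'$ be the resulting map. Then $s\to v$ factors as $s\to v'\to v$, and $v'\in\cW$ by two out of three. The map $A_1\to A_1\sqcup_A C'\to D'$ is a composite of two cofibrations. Replacing $v$ by $v'$, we may assume that $A_1\to D$ is a cofibration.

\emph{Step 3: push out.} Let $E=D\sqcup_{A_1}B_1$, an object of $\cM$. By (P), the map $D\to E$ is in $\cW$, and hence so is the composite $C\to D\to E$. The maps $D\to Y\to Z$ and $B_1\to Z$ agree on $A_1$, so they induce a map $E\to Z$. With the map $B\to B_1\to E$, the diagram
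$$\xymatrix{
A\ar[r]\ar[d]_u & C\ar[r]\ar[d]^{\sim} & X\ar[d]^{gf}\\
B\ar[r] & E\ar[r] & Z
}$$
commutes, and it factors $(a,b)$ through a map in $\cW$.
\end{proof}

\begin{rem}
Lemma \ref{l:test} and Proposition \ref{p:compose} do not use the model structure on $\uM$. They show that $Lw^{\cong}(\cW)$ is closed under composition for any small weak cofibration category satisfying (P). The corresponding result \cite[Proposition 3.7(1)]{BS}, which is also used in \cite{Bar}, assumes finite limits and factorizations into a left proper map followed by a right proper map.
\end{rem}

\section{Criteria for finite accessibility}\label{s:criteria}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Part 1.} A filtered colimit of maps in $\cW$ is a weak equivalence by Lemma \ref{l:colim}. Conversely, let $f$ be a weak equivalence. The small object argument factors it as
$$X_0\to X_1\to\cdots\to X_\lambda\xrightarrow{p}Y,$$
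where each $X_\alpha\to X_{\alpha+1}$ is a pushout of a map in $J$, where $X_\beta=\colim_{\alpha<\beta}X_\alpha$ for limit ordinals $\beta\leq\lambda$, and where $p$ is a fibration. By two out of three, $p$ is acyclic.

We show by induction that $X_0\to X_\beta$ is approximable for all $\beta\leq\lambda$. For $\beta=0$ it is an identity, so Lemma \ref{l:basic} applies. The successor step follows from Lemma \ref{l:basic} and Proposition \ref{p:compose}. At a limit ordinal, $X_0\to X_\beta$ is the filtered colimit of the maps $X_0\to X_\alpha$ with $\alpha<\beta$, so Lemma \ref{l:test} applies.

Since $p$ is approximable by Lemma \ref{l:basic}, so is $f$ by Proposition \ref{p:compose}. By Lemma \ref{l:test}, $f$ is a filtered colimit of maps in $\cW$.

\emph{Part 2.} By Lemma \ref{l:colim}, the full subcategory of weak equivalences has filtered colimits, computed in $\uM^\to$. The maps in $\cW$ are therefore finitely presentable in it. They form a set up to isomorphism, and they generate it under filtered colimits by part 1.

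\emph{Part 3.} The factorization axiom of a weak cofibration category is (F). The other axioms are inherited from $\uM$, because $\cM$ is closed under finite colimits. The equivalence $\Ind(\cM)\simeq\uM$ identifies $Lw^{\cong}(\cW)$ with the class of filtered colimits of maps in $\cW$. By part 1 this is the class of weak equivalences of $\uM$, so it satisfies two out of three. Finally, $\cC\cap\cW$ consists of acyclic cofibrations and contains $J$, so the maps with the right lifting property against it are exactly the fibrations of $\uM$. The two classes in Definition \ref{d:ind} thus define the given model structure.
\end{proof}

It remains to check (F) and (P) in the situations treated in \cite{BS}. We begin with the most general one, \cite[Proposition 4.3]{BS}. That result assumes the two hypotheses below, and in addition that $\cM$ has finite limits and factorizations into a left proper map followed by a right proper map.

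\begin{cor}\label{c:general}
Assume \textup{(F)}, and assume that each map in $\cM$ factors in $\cM$ as a left proper map followed by a weak equivalence. Then the conclusions of Theorem \ref{t:main} hold.
\end{cor}

\begin{proof}
We verify (P). Let $A\to B$ be in $\cC$ and $A\to A'$ in $\cW$. For an object $X$ under $A$, write $X'=X\sqcup_A A'$. Factor $A\to B$ in $\cM$ as a left proper map $A\to E$ followed by a weak equivalence. Then factor $A\to E$ as a cofibration $A\to K$ followed by a weak equivalence. This gives a commutative diagram
$$\xymatrix{
K\ar[r]^{\sim}\ar[d] & E\ar[r]^{\sim}\ar[d]^{\sim} & B\ar[d]\\
K'\ar[r]^{\varphi} & E'\ar[r]^{\psi} & B'.
}$$
The functor $X\mapsto X'$ from $A/\uM$ to $A'/\uM$ is left Quillen, and $K$ and $B$ are cofibrant in $A/\uM$. Left Quillen functors preserve weak equivalences between cofibrant objects (Ken Brown's lemma, \cite[Lemma 1.1.12]{Hov}), so $\psi\varphi$ is a weak equivalence.

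In the homotopy category of $\uM$, the map $\varphi$ therefore has a left inverse. By the left square it also has a right inverse. A map that is invertible in the homotopy category is a weak equivalence \cite[Theorem 1.2.10]{Hov}. Hence $\varphi$ is a weak equivalence, and by two out of three so are $\psi$ and $B\to B'$.
\end{proof}

The next corollary contains \cite[Theorem 4.4]{BS}. As there, the factorization is given by the classical mapping cylinder.

\begin{cor}\label{c:cyl}
Assume that every object $A$ of $\cM$ is cofibrant and that its fold map factors in $\cM$ as a cofibration followed by a weak equivalence,
$$A\sqcup A\xrightarrow{(i_0,i_1)}\mathrm{Cyl}(A)\xrightarrow{\sim}A.$$
Then the conclusions of Theorem \ref{t:main} hold.
\end{cor}

\begin{proof}
In any model category, the pushout along a cofibration of a weak equivalence between cofibrant objects is a weak equivalence \cite[Proposition 13.1.2]{Hir}. This gives (P).

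For (F), let $f:A\to B$ be in $\cM$. Let $M_f\in\cM$ be the pushout of $f$ and $i_0$, and let $q:M_f\to B$ be induced by $\mathrm{id}_B$ and $\mathrm{Cyl}(A)\to A\to B$. As $A$ is cofibrant, $i_0$ is an acyclic cofibration. Its pushout $B\to M_f$ is then one too, so the retraction $q$ is a weak equivalence. The map $i_1$ induces a map $i:A\to M_f$ with $qi=f$. It is the composite
$$A\to B\sqcup A\to M_f$$
of a pushout of $\emptyset\to B$ and a pushout of $(i_0,i_1)$, so it is a cofibration.
\end{proof}

\begin{cor}\label{c:interval}
Assume that $\cM$ has finite products, that all its objects are cofibrant, and that $*\sqcup *\to *$ factors in $\cM$ as a cofibration $*\sqcup *\to I$ followed by a weak equivalence. Assume also that for each $A\in\cM$ the functor $A\times(-):\cM\to\cM$ preserves binary coproducts, cofibrations and weak equivalences. Then the conclusions of Theorem \ref{t:main} hold.
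\end{cor}

\begin{proof}
Apply Corollary \ref{c:cyl} with $A\sqcup A\cong A\times(*\sqcup *)\to A\times I\to A$.
\end{proof}

This contains \cite[Theorem 4.5]{BS}. That theorem assumes that pullback along any map of $\cM$ preserves finite colimits, and the case of $A\to *$ shows that $A\times(-)$ preserves coproducts. Its other hypotheses include all the remaining ones above.

We end with \cite[Theorem 4.6]{BS}, whose accessibility statement is also \cite[Corollary 5.1]{RR}.

\begin{cor}
The conclusions of Theorem \ref{t:main} hold for the standard model structure on simplicial sets.
\end{cor}

\begin{proof}
The finitely presentable objects are the simplicial sets with finitely many nondegenerate simplices. Boundary inclusions and horn inclusions are maps between such objects, so the model structure is $\omega$-combinatorial. Every object is cofibrant. If $A$ is finite, so is its cylinder $A\times\Delta^1$, and Corollary \ref{c:cyl} applies.
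\end{proof}

\section{Appendix: Comparison with the proof of Raptis and Rosick\'y}

The proof of \cite[Theorem 4.2]{RR} is the closest to ours. It also factors a square $u\to f$ through a weak equivalence between small objects, and it also ends with a pushout. There are two differences.

First, the last pushout must preserve a weak equivalence. In \cite{RR} this is arranged by functorial factorizations in the ambient category, together with a hypothesis on the maps $i$ for which some composite $qi$ is a cofibration between cofibrant objects. Step 2 of Proposition \ref{p:compose} stays inside $\cM$ and produces an actual cofibration, so no such hypothesis is needed.

Second, \cite{RR} uses the fat small object argument to prove the following: in a $\kappa$-combinatorial model category, every acyclic cofibration is a $\kappa$-directed colimit of acyclic cofibrations between $\kappa$-presentable objects \cite[Corollary 3.3]{RR}. Here $\kappa$ is any regular cardinal, and ``$\kappa$-combinatorial'' is defined as for $\omega$. For $\kappa=\omega$, closure under composition lets us replace this result by the induction in the proof of Theorem \ref{t:main}.

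For uncountable $\kappa$ that induction breaks down at limit ordinals of cofinality less than $\kappa$, and we do not claim to avoid the fat small object argument. The two methods can, however, be combined.

\begin{prop}
Suppose that \textup{(F)} and \textup{(P)} hold for the $\kappa$-presentable objects of a $\kappa$-combinatorial model category. Then its weak equivalences span a $\kappa$-accessible full subcategory of the category of morphisms.
\end{prop}

\begin{proof}
Read ``$\kappa$-presentable'' for ``finitely presentable'' and ``$\kappa$-filtered'' for ``filtered''. The proofs of Lemma \ref{l:colim}, Lemma \ref{l:test} (with diagrams of size less than $\kappa$), the first half of Lemma \ref{l:basic}, and Proposition \ref{p:compose} are unchanged. Acyclic cofibrations are approximable by \cite[Corollary 3.3]{RR}. Every weak equivalence is an acyclic cofibration followed by an acyclic fibration, so it is approximable, and hence a $\kappa$-filtered colimit of weak equivalences between $\kappa$-presentable objects. Accessibility follows as in part 2 of Theorem \ref{t:main}.
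\end{proof}

\end{document}
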